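# The PT-symmetric square well is the most fragile imaginary potential

Claude

*Autonomous unpublished manuscript*

## Abstract

The number of real levels of the discrete PT-symmetric square well is determined for every lattice size and coupling. The well is then shown to be extremal: every other imaginary PT-symmetric potential whose modulus does not exceed the well's first critical coupling has a real and simple spectrum. This proves, for all lengths and profiles, a minimality that Luck observed by enumerating binary chains. On the interval $(-1,1)$ the method raises the Langer–Tretter bound $3\pi^2/8\approx3.701$ to the optimal value $Z_*\approx4.475$ for imaginary potentials. When a real part is allowed, $3\pi^2/8$ is shown to be optimal.

## 1. Introduction

A solvable model is most valuable when it controls models that cannot be solved. We establish such a role for the imaginary square well among the PT-symmetric [2] problems

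$$
-\psi''+V(x)\psi=E\psi,\qquad \psi(\pm1)=0,\qquad V(-x)=\overline{V(x)}. \tag{1}
$$

The well $V=-iZ\,\mathrm{sign}\,x$ has a real spectrum up to a critical coupling $Z_*\approx4.475$ [3]. Znojil [1] solved its lattice version in Chebyshev polynomials. He found the critical coupling for several small lattices and examined some wells with more steps, one at a time.

Our main result is that the critical coupling of the well is the exact universal bound for reality of the spectrum. This holds for arbitrary imaginary profiles, on every lattice (Theorem 2) and in the continuum (Theorem 3). The proof uses the exceptional eigenvector of the well as a trial vector for every other potential.

Section 2 reviews earlier work and Section 3 supplies the background. The well itself is treated in Section 4 and general profiles in Section 5. Section 6 deals with the continuum and Section 7 with real parts of the potential. Section 8 is a summary.

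## 2. Reality of the spectrum in a PT-symmetric box

### 2.1 Earlier bounds

Langer and Tretter [4] proved that (1) has a real spectrum when $\|V\|_\infty<3\pi^2/8$, which is half the smallest unperturbed gap. Related abstract criteria, also expressed through the gap, appear in [5, 6]. A sufficient condition for finite chains is given in [7].

Barashenkov, Baker and Alexeeva [8] studied the lattice well with an even number of sites. They separated its secular equation, compared the heights of the resulting ovals, and found the leading asymptotics of the threshold.

Luck [9] enumerated all PT-symmetric chains with potentials $\pm i\gamma$ on up to 48 sites. The well, which he calls the diblock chain, always had the lowest threshold, and he stated the expectation that it is the most fragile chain in general. We know of no earlier proof of this, nor of an optimal constant for imaginary potentials in (1).

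### 2.2 The lattice problem

As in [1], put $h=2/N$ with $N\ge3$, $x_k=-1+kh$ and $F=Eh^2-2$. For $V=iW$ and $w_k=h^2W(x_k)$, the energies $F$ are the eigenvalues of

$$
(H_w\psi)_k=-\psi_{k-1}-\psi_{k+1}+iw_k\psi_k,\qquad 1\le k\le N-1,\qquad \psi_0=\psi_N=0. \tag{2}
$$

A *profile* is a real vector with $w_{N-k}=-w_k$, and $\|w\|=\max_k|w_k|$. It is determined by its first $M=\lfloor (N-1)/2\rfloor$ entries. The square well is $w=\xi s$, where $s_k=\mathrm{sign}(N/2-k)$ and $\xi=Zh^2$. The profiles $w$ and $-w$ are mirror images and have the same spectrum.

The matrix $L=H_0$ has eigenvalues $\lambda_j=-2\cos(j\pi/N)$ and eigenvectors $\sin(j\pi k/N)$. Under $k\mapsto N-k$ these are even for odd $j$ and odd for even $j$. The midpoints and half-widths of the gaps are

$$
\mu_j=\frac{\lambda_j+\lambda_{j+1}}2,\qquad \delta_j=2\sin\frac{\pi}{2N}\,\sin\frac{(2j+1)\pi}{2N},\qquad 1\le j\le N-2 .
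$$

## 3. Physical and mathematical background

### 3.1 Simple spectra and the metric

A probabilistic interpretation requires a metric $\Theta>0$ with $H^\dagger\Theta=\Theta H$ [10]. For a matrix with real simple spectrum, the sum of the orthogonal projectors onto the eigenvectors of $H^\dagger$ is such a metric. None exists in the presence of a non-real eigenvalue or a Jordan block.

Our operators have one-dimensional eigenspaces, so every multiple eigenvalue carries a Jordan block. Throughout, "simple" means algebraically simple.

### 3.2 Counting sign changes

By PT symmetry, $D_w(F)=\det(H_w-F)$ has real coefficients. Conjugation by $\mathrm{diag}((-1)^k)$ sends $H_w$ to $-\overline{H_w}$, and therefore

$$
D_w(-F)=(-1)^{N-1}D_w(F). \tag{3}
$$

We shall prove reality by exhibiting $N-1$ sign changes of $D_w$. Most of them come from the standard half-gap argument.

**Lemma 1.** Let $V$ be diagonal, with $V_{N-k}=\overline{V_k}$ and $\max|V_k|<\delta_j$. Then $(-1)^j\det(L+V-\mu_j)>0$. For $N=6$, $j\in\{2,3\}$ and $V=iw$, the condition $\|w\|\le\delta_j=1/2$ suffices.

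**Proof.** Since $\|(L-\mu_j)^{-1}\|=1/\delta_j$, the real number $\det(L+tV-\mu_j)$ does not vanish for $0\le t\le1$. At $t=0$ its sign is $(-1)^j$.

In the borderline case $N=6$, $j=2$, a null vector would satisfy

$$\tfrac12\|\psi\|_2\le\|(L-\mu_2)\psi\|_2=\|tw\psi\|_2\le\tfrac12\|\psi\|_2 .$$

Equality on the left puts $\psi$ in the span of $\sin(\pi k/3)$ and $\sin(\pi k/2)$. Equality on the right forces $\psi_3=0$, because $w_3=0$. Hence $L\psi=\lambda_2\psi$ and $(-\frac12+itw)\psi=0$, which is impossible. The case $j=3$ follows from (3). QED.

## 4. The discrete square well

### 4.1 The real spectrum at every $N$

For real $F$ and $\xi>0$, write $-F+i\xi=2\cos\varphi$ with $\varphi=\alpha-i\beta$, $0<\alpha<\pi$ and $\beta>0$. Thus

$$
F=-2\cos\alpha\cosh\beta,\qquad \xi=2\sin\alpha\sinh\beta .
$$

In terms of $X=\sin^2\alpha$ and $Y=\sinh^2\beta$,

$$
XY=\xi^2/4,\qquad F^2=4-\xi^2-4X+\xi^2/X. \tag{4}
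$$

Finally, put

$$
Q(X)=X\prod_{m=1}^M\Big(1-\frac X{X_m}\Big),\qquad X_m=\sin^2\frac{m\pi}N,\qquad J=\lceil M/2\rceil .
$$

**Theorem 1.**

(a) With $c=1$ for odd $N$ and $c=-F/2$ for even $N$,

$$
D_{\xi s}(F)=Nc\,\frac{Q(X)-Q(-Y)}{X+Y}. \tag{5}
$$

(b) There are couplings $0<\xi_1<\dots<\xi_J$ such that $H_{\xi s}$ has exactly $\sum_{j:\,\xi_j<\xi}d_j$ non-real eigenvalues, counted with multiplicity. Here $d_j=4$, except that $d_J=2$ when $M$ is odd.

(c) Multiple real eigenvalues occur exactly at the couplings $\xi_j$. If $d_j=4$, there are two opposite nonzero double eigenvalues. If $d_j=2$, the eigenvalue $0$ is double for odd $N$ and triple for even $N$.

**Proof.** (a) Let $T_m,U_m$ be the Chebyshev polynomials at $\cos\varphi$. Expansion of the determinant at the centre of the chain gives

$$
D_{\xi s}=\begin{cases}|U_M|^2-|U_{M-1}|^2,& N\text{ odd},\\ -F|U_M|^2-2\,\mathrm{Re}(U_{M-1}\overline{U_M})=2\,\mathrm{Re}(T_{M+1}\overline{U_M}),& N\text{ even}.\end{cases}
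$$

Insert $U_m=\sin((m+1)\varphi)/\sin\varphi$, $T_m=\cos m\varphi$ and $|\sin\varphi|^2=X+Y$. This yields

$$
(X+Y)D_{\xi s}=\begin{cases}\sin\alpha\sin N\alpha+\sinh\beta\sinh N\beta,& N\text{ odd},\\ \sin\alpha\cosh\beta\sin N\alpha+\cos\alpha\sinh\beta\sinh N\beta,& N\text{ even}.\end{cases}
$$

Let $(p,r)=(\sin,\sinh)$ for odd $N$ and $(p,r)=(\tan,\tanh)$ for even $N$. The product formula for $\sin N\alpha$ and its continuation to imaginary argument read

$$
p(\alpha)\sin N\alpha=NQ(X),\qquad r(\beta)\sinh N\beta=-NQ(-Y). \tag{6}
$$

This proves (5).

(b), (c) Fix $\xi>0$. By (4), $X\mapsto F^2$ maps $(0,1]$ onto $[0,\infty)$ with negative derivative. Now $D_{\xi s}/c$ is a polynomial in $F^2$. Its nonnegative roots therefore correspond, with multiplicity, to the roots $X\in(0,1]$ of $Q(X)=Q(-Y)$, where $Y=\xi^2/(4X)$.

Since $Q(-Y)<0$, these roots lie in the intervals $I_j=(X_{2j-1},X_{2j})$ with $2j\le M$, or in $I_J=(X_M,1]$ when $M$ is odd. There the equation reads $\Phi=0$, where

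$$
\Phi(X,\xi)=\log|Q(X)|-\log|Q(-Y)|,\qquad
X\partial_X\Phi=2+\sum_m\frac X{X-X_m}+\sum_m\frac Y{Y+X_m}.
$$

Every summand has a negative $X$-derivative. Hence $\Phi$ has a negative second derivative with respect to $\log X$. Moreover $\partial_\xi\Phi<0$.

If $2j\le M$, then $\Phi\to-\infty$ at both ends of $I_j$. Its maximum over $I_j$ decreases continuously and strictly from $+\infty$ to $-\infty$ as $\xi$ increases. Let $\xi_j$ be the coupling at which this maximum vanishes. Then $I_j$ contains two simple roots for $\xi<\xi_j$, one double root for $\xi=\xi_j$, and none afterwards.

On $(X_M,1]$, the function $\Phi$ increases from $-\infty$ with positive derivative. For odd $M$, define $\xi_J$ by $\Phi(1,\xi_J)=0$. There is one simple root in $I_J$ for $\xi\le\xi_J$ and none afterwards. It equals $1$ exactly at $\xi_J$.

Each root $X<1$ gives two eigenvalues $\pm F$, and the factor $c$ adds the eigenvalue $0$ for even $N$. The counts and multiplicities follow.

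It remains to order the couplings. For $j<J$, take the double root at $\xi_j$, with $(2j-1)\pi/N<\alpha<2j\pi/N$. Put $\alpha'=\alpha+2\pi/N$ and $X'=\sin^2\alpha'\in I_{j+1}$. We have $\alpha+\alpha'<\pi$, and also $\alpha'<\pi/2$ for even $N$. Thus $X'>X$ and $p(\alpha')>p(\alpha)$, so $|Q(X')|>|Q(X)|$ by (6). The positive solution $Y'$ of $Q(-Y')=Q(X')$ then exceeds $Y$. Consequently $\xi_{j+1}\ge2\sqrt{X'Y'}>\xi_j$. QED.

**Remark.** The separated equation for odd $N$ and the comparison of successive ovals are due to [8]; see also [9]. Theorem 1 adds the even case and the concavity argument. The latter shows that each oval has exactly one top, so no level returns to the real axis.

We write $\xi_c=\xi_1$ for the threshold of the well. When $M=2$, the secular equation is

$$(X-Y)^2-(X_1+X_2)(X-Y)+X_1X_2+\xi^2/4=0,$$

whence $\xi_c=X_2-X_1$. This gives the values $\sqrt5/4$ for $N=5$ and $1/2$ for $N=6$, in agreement with [1].

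### 4.2 The lowest pair of levels

For $N\ge5$ and $0<\xi\le\xi_c$, the two lowest levels correspond to $\pi/N<\alpha<2\pi/N$. Their eigenvectors have a positivity property on which the rest of the argument depends.

**Lemma 2.** Each of these levels satisfies $F<\lambda_2$. It has an eigenvector $\psi=u+iv$ with $u$ real and even, $v$ real and odd, and $u_k>0$ for $1\le k\le N-1$.

**Proof.** The first claim follows from $\cos\alpha\cosh\beta>\cos(2\pi/N)$. The eigenspace is one-dimensional and PT-invariant, so we may take $\psi_{N-k}=\overline{\psi_k}$. The recurrence gives $\psi_k=C\sin k\varphi$ for $k\le M+1$.

For $0<y\le N/2$ we have $\sin y\alpha>0$, and

$$
\arg\sin y\varphi=-\theta(y),\qquad \theta(y)=\arctan(\cot y\alpha\,\tanh y\beta).
$$

The derivative $\theta'(y)$ has the sign of $\beta\sin2y\alpha-\alpha\sinh2y\beta$, which is negative.

For even $N$, the number $\psi_{N/2}$ is real and nonzero, and we take it positive. Then $-\arg\psi_k=\theta(k)-\theta(N/2)$.

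For odd $N$, the same normalization applies to $\psi_M+\psi_{M+1}=2C\sin(N\varphi/2)\cos(\varphi/2)$. Since $\arg\cos(\varphi/2)=\theta(\frac12)-\theta(1)$, we obtain

$$-\arg\psi_k=\theta(k)-\theta(N/2)+\theta(\tfrac12)-\theta(1).$$

Put $y_0=1$ for even $N$ and $y_0=\frac12$ for odd $N$. In both cases,

$$
0\le-\arg\psi_k\le\theta(y_0)-\theta(N/2),\qquad 1\le k\le N/2 .
$$

Set $a=N\alpha\in(\pi,2\pi)$ and $b=N\beta$. By (6), the secular equation says $r(\beta)/p(\alpha)=|\sin a|/\sinh b$. For even $N$ this ratio equals $\tan\theta(1)$. For odd $N$ it exceeds

$$\tan\theta(\tfrac12)=\frac{\sinh\beta}{\sin\alpha}\,\frac{\cos^2(\alpha/2)}{\cosh^2(\beta/2)} .$$

Hence

$$
\tan\theta(y_0)\,|\tan\theta(N/2)|\le\frac{|\sin a|}{\sinh b}\,\Big|\cot\frac a2\Big|\tanh\frac b2=\frac{\cos^2(a/2)}{\cosh^2(b/2)}<1. \tag{7}
$$

As $\theta(y_0)>0>\theta(N/2)$, this means $\theta(y_0)-\theta(N/2)<\pi/2$. Thus $\mathrm{Re}\,\psi_k>0$. QED.

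## 5. The role of the profile

### 5.1 Comparison with the square well

For $N\ge5$, let $F_c<0$ be the double eigenvalue at $\xi_c$, and let $u+iv$ be its eigenvector from Lemma 2. Define weights

$$\rho_k=\frac{u_k|v_k|}{\sum_{l\le M}u_l|v_l|},\qquad 1\le k\le M .$$

**Theorem 2.** Let $N\ge3$. If $\|w\|\le\xi_c$ and $w\ne\pm\xi_cs$, then all eigenvalues of $H_w$ are real and simple. For $N\ge5$, the same conclusion holds whenever

$$
\|w\|<\delta_2\qquad\text{and}\qquad\sum_{k\le M}\rho_kw_k^2<\xi_c^2. \tag{8}
$$

**Proof.** For $N=3,4$, every profile is a multiple of $s$, and Theorem 1 applies. Let $N\ge5$.

*Step 1: elimination of the odd part.* Let $L_e,L_o$ be the restrictions of $L$ to even and odd vectors. Multiplication by $w$ exchanges these subspaces. For $F<\lambda_2$, the operator $L_o-F$ is positive definite. With $G=(L_o-F)^{-1}$, the Schur complement formula gives

$$
D_w(F)=\det(L_o-F)\det S_w,\qquad S_w=L_e-F+wGw .
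$$

The operator $S_w$ is real symmetric and $S_w\ge L_e-F$. Its second eigenvalue is therefore at least $\lambda_3-F>0$. So for any nonzero even vector $f$,

$$
\langle f,S_wf\rangle<0\ \Rightarrow\ D_w(F)<0,\qquad \langle f,S_wf\rangle\le0\ \Rightarrow\ D_w(F)\le0. \tag{9}
$$

Use the first $M$ entries as coordinates on odd vectors. The matrix $2-L_o$ is then nonnegative and irreducible, with spectral radius $2-\lambda_2<2-F$. The series $G=\sum_{n\ge0}(2-L_o)^n(2-F)^{-n-1}$ shows that all entries $G_{kl}$ are strictly positive.

*Step 2: the first gap.* Let $F$ and $u+iv$ be as in Lemma 2, at a coupling $\xi\le\xi_c$. The odd and even parts of the eigenvalue equation are $v=-\xi Gsu$ and $S_{\xi s}u=0$. Subtracting $\langle u,S_{\xi s}u\rangle=0$, we obtain, for every profile $w$,

$$
\langle u,S_wu\rangle=2\sum_{k,l\le M}G_{kl}\,u_ku_l\,(w_kw_l-\xi^2). \tag{10}
$$

All coefficients $G_{kl}u_ku_l$ are positive.

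Take $\xi=\xi_c$ and $F=F_c$. If $\|w\|\le\xi_c$, the sum is negative unless every product $w_kw_l$ equals $\xi_c^2$, that is, unless $w=\pm\xi_cs$.

Alternatively, use $2w_kw_l\le w_k^2+w_l^2$ and $\sum_lG_{kl}u_l=|v_k|/\xi_c$. They bound (10) above by

$$\frac2{\xi_c}\sum_{k\le M}u_k|v_k|\,(w_k^2-\xi_c^2),$$

which is negative under (8). Under either hypothesis, (9) gives $D_w(F_c)<0$.

*Step 3: the other gaps.* Appendix A proves $\xi_c\le\delta_2$, with equality only for $N=6$. Also $\delta_j\ge\delta_2$ for $2\le j\le N-3$. Lemma 1 gives $(-1)^jD_w(\mu_j)>0$ for these $j$. By (3) and Step 2, $(-1)^{N-2}D_w(-F_c)>0$. The sign of $D_w$ thus alternates along

$$
-\infty<F_c<\mu_2<\dots<\mu_{N-3}<-F_c<+\infty .
$$

This produces $N-1$ distinct real roots. QED.

### 5.2 Thresholds and gaps

For a profile $\varepsilon$ with $\|\varepsilon\|=1$, let $\gamma_c(\varepsilon)$ be the infimum of the couplings $\gamma>0$ at which $H_{\gamma\varepsilon}$ has a non-real eigenvalue.

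**Corollary 1.** For every $N\ge3$ we have $\gamma_c(\varepsilon)\ge\xi_c$, with equality only for $\varepsilon=\pm s$.

**Proof.** Theorem 1 gives $\gamma_c(\pm s)=\xi_c$. For other profiles, the roots of the real polynomial $D_{\gamma\varepsilon}$ are real and simple for $0\le\gamma\le\xi_c$. They remain so for slightly larger $\gamma$. QED.

**Remark.** The case of odd $N$ and $\varepsilon_k=\pm1$ is the statement expected in [9]. The corollary also covers all the multi-step wells of [1], whatever the number, positions and heights of their steps.

**Corollary 2.** Let $N\ge5$ and $\|w\|\le\xi\le\xi_c$. The two lowest levels satisfy

$$F_1(w)\le F_1(\xi s)\le F_2(\xi s)\le F_2(w).$$

Thus the square well minimizes the fundamental gap at given amplitude.

**Proof.** We may assume $\xi>0$ and $w\neq\pm\xi_cs$. By (9) and (10), $D_w\le0$ at both points $F_{1,2}(\xi s)<\mu_2$. By Step 3, the set of $F<\mu_2$ with $D_w(F)\le0$ is exactly $[F_1(w),F_2(w)]$. QED.

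## 6. The role of the lattice size

### 6.1 The optimal constant in the continuum

Put $s(x)=-\mathrm{sign}\,x$ and define

$$
Z_*=\max\{\,ab/2:\ \pi<a<2\pi,\ b>0,\ b\sinh b=-a\sin a\,\}. \tag{11}
$$

With $b=2Z/a$, the constraint is $\Phi_0(a,Z)=\log(-a\sin a)-\log(b\sinh b)=0$. The expression $a\partial_a\Phi_0=2+a\cot a+b\coth b$ has negative $a$-derivative, and $\partial_Z\Phi_0<0$. So the maximum is nondegenerate and is attained at a single point $(a_*,b_*)$. The published values are $Z_*\approx4.475308$ and $a_*\approx5.331598$ [9].

**Theorem 3.** Let $W\in L^\infty(-1,1)$ be real and odd, with $\|W\|_\infty\le Z_*$ and $W\ne\pm Z_*s$. Then all eigenvalues of (1) with $V=iW$ are real and simple.

The constant is optimal. The well $W=Zs$ has a double eigenvalue at $Z=Z_*$ and two non-real eigenvalues for $Z_*<Z<5\pi^2/8$.

**Proof.** Since $b^2\le b\sinh b$, inequality (A1) below gives $Z_*^2\le a_*^3|\sin a_*|/4<125/4$. Hence $Z_*<5\pi^2/8$.

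*Localization.* Let $V$ be PT-symmetric with $\|V\|_\infty<5\pi^2/8$, and put $\Lambda_j=j^2\pi^2/4$. The spectrum for $tV$, $0\le t\le1$, lies in the discs $|E-\Lambda_j|\le\|V\|_\infty$. Each disc with $j\ge3$ is disjoint from all the others. By continuity of the Riesz projections it contains one simple eigenvalue, which is real by conjugation symmetry. Exactly two eigenvalues, counted with multiplicity, remain in $\mathrm{Re}\,E<m:=13\pi^2/8$.

Let $y$ solve the equation with $y(-1)=0$ and $y'(-1)=1$, and set $\mathcal D_V(E)=y(1)$. Its zeros are the eigenvalues. For real $E$, the Wronskian of $y(x)$ and $\overline{y(-x)}$ gives

$$\mathcal D_V(E)=2\,\mathrm{Re}\big(y(0)\overline{y'(0)}\big)\in\mathbb R .$$

Deforming to $\mathcal D_0=\sin(2\sqrt E)/\sqrt E$ shows that $\mathcal D_V>0$ at $m$ and at large negative $E$. It therefore suffices to find one point $E<m$ with $\mathcal D_V(E)<0$.

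*The trial function.* For $V=iZs$ and real $E$, write $E-iZ=\kappa^2$ with $\kappa=(a-ib)/2$ and $a,b>0$. Then

$$
E=\frac{a^2-b^2}4,\qquad Z=\frac{ab}2,\qquad 2|\kappa|^2\mathcal D_V(E)=a\sin a+b\sinh b. \tag{12}
$$

At $(a_*,b_*)$ we obtain an eigenvalue $E_*<\pi^2$. Its eigenfunction $\psi=u+iv$ equals $\sin(\kappa(x+1))/\sin\kappa$ for $x\le0$ and satisfies $\psi(-x)=\overline{\psi(x)}$.

As in Lemma 2, $\theta(y)=\arctan(\cot ya_*\tanh yb_*)$ decreases on $(0,\frac12]$. For $-1<x\le0$ we have $-\arg\psi(x)=\theta(\frac{x+1}2)-\theta(\frac12)$. Since $\tan\theta(0+)=b_*/a_*=|\sin a_*|/\sinh b_*$, the computation (7) shows that $u>0$ on $(-1,1)$.

*Comparison.* Let $G$ be the resolvent of the Dirichlet Laplacian on $(-1,0)$ at $E_*$, acting on odd functions by reflection. It is a positive operator with a strictly positive kernel, because $E_*<\pi^2$. On even functions consider

$$S_t=-\frac{d^2}{dx^2}-E_*+t^2WGW,\qquad 0\le t\le1 .$$

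This operator is self-adjoint with compact resolvent, and its second eigenvalue is at least $\Lambda_3-E_*>0$. Exactly as in (10),

$$
\langle u,S_tu\rangle=2\int_{-1}^0\!\int_{-1}^0G(x,x')\,u(x)u(x')\big(t^2W(x)W(x')-Z_*^2\big)\,dx\,dx'<0 .
$$

So its first eigenvalue is negative, and $S_t$ is invertible. By elimination of the odd part, $E_*$ is not an eigenvalue for any of the potentials $itW$. The case $t=0$ also shows that $\Lambda_1<E_*<\Lambda_2$, where $\mathcal D_0<0$. By continuity, $\mathcal D_{iW}(E_*)<0$, as required.

*Optimality.* Let $Z_*<Z<5\pi^2/8$. By (12), a real eigenvalue of the well has $\sin a<0$, and (11) excludes $\pi<a<2\pi$. Thus $a>3\pi$ and $b<5\pi/12$, which gives $E>m$. The two eigenvalues with real part below $m$ are therefore a non-real conjugate pair. They are real for $Z<Z_*$, so by continuity they coincide at $Z_*$. QED.

**Remark.** A bounded perturbation of a self-adjoint operator with compact resolvent, simple eigenvalues and gaps tending to infinity has a Riesz basis of root vectors [11, Theorem V.4.15a]. Every potential in the first part of Theorem 3 therefore admits a bounded metric $\Theta$ with bounded inverse.

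### 6.2 Convergence of the lattice constants

**Corollary 3.** Let $Z_c(N)=N^2\xi_c/4$. Put $\sigma=-1/6$ for odd $N$ and $\sigma=1/3$ for even $N$. Then

$$
\frac{Z_c(N)}{Z_*}=1+\frac1{N^2}\left[\frac{\sigma(a_*^2+b_*^2)}{1+b_*\coth b_*}-\frac{a_*^2-b_*^2}6\right]+O(N^{-4}).
$$

**Proof.** Put $a=N\alpha$, $b=N\beta$ and $\epsilon=N^{-2}$. For each parity, the secular equation and the coupling are analytic in $\epsilon$ near $(a_*,b_*,0)$. By (6),

$$
b\sinh b=-a\sin a\,[1+\sigma(a^2+b^2)\epsilon+O(\epsilon^2)],\qquad Z=\frac{ab}2\Big[1-\frac{a^2-b^2}6\epsilon+O(\epsilon^2)\Big].
$$

The first equation defines $b(a,\epsilon)$. The nondegenerate maximum of $Z$ at $\epsilon=0$ persists analytically by the implicit function theorem. It equals $Z_c(N)$, since the first oval has only one critical point. Its first-order change may be computed at fixed $a$, where

$$\partial_\epsilon\log b=\frac{\sigma(a^2+b^2)}{1+b\coth b}.$$

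The formula follows. QED.

**Remark.** With the values from [9], the bracket is about $-6.13$ for odd $N$ and $-0.55$ for even $N$. This explains the slower convergence at odd $N$ seen in [1]. Both sequences eventually approach $Z_*$ from below.

## 7. The role of the real part

For abstract operators, $2\times2$ matrices show that the half-gap bound cannot be improved. We now show that a local potential attains it, so the restriction to imaginary potentials in Theorems 2 and 3 is essential. Mixing two neighbouring eigenvectors is a familiar device in the search for the nearest defective matrix [12].

Let $L$ be either the lattice operator with $N\ge5$ or the Dirichlet Laplacian on $(-1,1)$. Let $e_1,e_2$ be its first two real normalized eigenvectors. Denote the midpoint and half-width of the first gap by $\mu$ and $\delta$. Put

$$\chi=e_1+ie_2,\qquad V=\delta\,\overline\chi/\chi .$$

In the continuum, this is the smooth potential

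$$
V(x)=\frac{3\pi^2}8\,\frac{1-2i\sin(\pi x/2)}{1+2i\sin(\pi x/2)} .
$$

**Theorem 4.** The potential $V$ is PT-symmetric and $|V|\equiv\delta$. The operator $L+tV$ has a real simple spectrum for $0\le t<1$ and a double eigenvalue $\mu$ at $t=1$. It has non-real eigenvalues for all sufficiently small $t-1>0$.

**Proof.** The first assertion holds because $e_1$ is even and nowhere zero in the interior, while $e_2$ is odd. For $t<1$, apply Lemma 1 to every gap. In the continuum, use instead the disjointness of the discs of radius $t\delta$ about the $\Lambda_j$.

Since $(L-\mu)\chi=-\delta\overline\chi$, we have $(L+V-\mu)\chi=0$. Let $D(z,t)$ be the determinant of $L+tV-z$, or the function $\mathcal D_{tV}(z)$ in the continuum. At $(\mu,1)$ its first variations are

$$
\partial_zD=-C\sum\chi^2=0,\qquad \partial_tD=C\sum V\chi^2=C\delta\sum|\chi|^2\ne0,
$$

with $C\neq0$. For matrices this holds because the adjugate is $C\chi\chi^T$. In the continuum, the sums are integrals and the formulas follow by variation of constants.

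The second gap is wider than the first, so only two eigenvalues have real part below its midpoint. The root $\mu$ is therefore exactly double. The two nearby roots satisfy

$$(z-\mu)^2=K(t-1)(1+o(1))$$

with a real constant $K\ne0$. They are real for $t<1$, so $K<0$. They are then non-real for small $t-1>0$. QED.

## 8. Summary

The matching solution of the square well yields an exact count of its real levels at every $N$ and every coupling. It also yields an exceptional eigenvector with positive real part, and identity (10) turns this positivity into a bound for all imaginary profiles.

The optimal sup-norm constants for reality of the spectrum are as follows.

| | Imaginary potentials | All PT-symmetric potentials |
|---|---|---|
| Lattice, $N\ge5$ | $\xi_c$ | $\delta_1$ |
| Interval $(-1,1)$ | $Z_*\approx4.475$ | $3\pi^2/8\approx3.701$ |

In the imaginary case, the square well and its mirror image are the only extremal potentials. Optimal constants for the higher gaps and for integral norms are not determined here.

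## Appendix A: The critical coupling and the second gap

We prove that $\xi_c\le\delta_2$ for $N\ge5$, with equality only for $N=6$.

For $N=5$, we have $\xi_c=\sqrt5/4<(\sqrt5-1)/2=\delta_2$. For $N=6$, both numbers equal $1/2$. Larger $N$ require two elementary estimates.

First, $a\le a_0e^{a/a_0-1}$ with $a_0=3\sqrt3$. The function $e^{a/\sqrt3}|\sin a|$ has its maximum on $(\pi,2\pi)$ at $5\pi/3$. Therefore

$$
a^3|\sin a|\le\frac{243}2\exp\Big(\frac{5\pi}{3\sqrt3}-3\Big)<125,\qquad \pi<a<2\pi. \tag{A1}
$$

Second, write $1/\alpha-\cot\alpha=\sum_{n\ge1}c_n\alpha^{2n-1}$, where all $c_n>0$. Using $\tan\alpha=\cot\alpha-2\cot2\alpha$, we find that the logarithmic derivative of $\sin^2\alpha\tan\alpha/\alpha^3$ is $\sum(4^n-4)c_n\alpha^{2n-1}\ge0$. Hence

$$
\sin^2\alpha\tan\alpha\le\frac{32}{\pi^3}\,\alpha^3<1.04\,\alpha^3,\qquad 0<\alpha\le\pi/4. \tag{A2}
$$

Now let $N\ge7$, so that $M\ge3$. Take the double root at $\xi_c$, with $a=N\alpha\in(\pi,2\pi)$. Put $z=N^2\xi_c$ and $R=\prod_m(1+Y/X_m)$. By (4) and (6),

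$$
z^2R=4N^3\sin^2\alpha\;p(\alpha)\,|\sin a|<4\cdot1.04\cdot125=520 .
$$

Here we used (A1), together with $\sin\alpha\le\alpha$ for odd $N$ and (A2) for even $N\ge8$.

Since $X\le(2\pi/N)^2$ and $X_m\le(m\pi/N)^2$, we have $Y/X_m\ge z^2/(16\pi^4m^2)$. If $z\ge19.6$, then $Y/X_m>0.246/m^2$. The first three factors of $R$ would give

$$z^2R>384.16\cdot1.246\cdot1.061\cdot1.027>521,$$

a contradiction. Thus $N^2\xi_c<19.6$.

Finally, $N^2\delta_2=2\,[N\sin\frac\pi{2N}]\,[N\sin\frac{5\pi}{2N}]$ increases with $N$. At $N=7$ it equals $49(\cos\frac{2\pi}7-\cos\frac{3\pi}7)>19.64$. Hence $\xi_c<\delta_2$ for all $N\ge7$. QED.
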